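\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts,bm}
\begin{document}

\title{Observable lepton number violation in $B$ decays with naturally light neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The scalar leptoquarks $(3,2,\tfrac16)$ and $(\bar 3,1,\tfrac13)$ can connect the $B$ anomalies with Majorana neutrino masses. Recent analyses find, however, that a visible $\Delta L=2$ signal in $b\to s\nu\nu$ requires those masses to be finely tuned. We show how a symmetry removes the tuning. We prove that an internal symmetry which forbids neutrino masses and allows the decay must be non-Abelian and must select a pure tensor operator. Its minimal realization has the two leptoquarks in doublets of a horizontal $SU(2)$. The neutrino mass then starts at two loops, and we compute it in closed form. It is proportional to the product of the new amplitudes in $b\to c\tau\bar\nu$ and $b\to s\nu\nu$. With masses of 2 TeV and couplings of order one, we obtain $R_D\simeq0.33$, $R_{D^*}\simeq0.27$, a $\mu\tau$ neutrino mass entry of $0.01$--$0.04$ eV, and a lepton number violating excess of about $30\%$ in $B\to K^*\nu\nu$, within the projected reach of Belle II.
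\end{abstract}

\maketitle

\section{Introduction}

\noindent The case for leptoquarks at the TeV scale has changed in recent years. The ratios $R_{K^{(*)}}$ now agree with the Standard Model (SM)~\cite{RK}. The charged-current averages $R_D=0.358(24)$ and $R_{D^*}=0.281(11)$ remain above the predictions $0.296(4)$ and $0.254(5)$~\cite{HFLAV}, although a preliminary new measurement would reduce the tension~\cite{Serao}. Meanwhile Belle II has become sensitive to $b\to s$ transitions with missing energy~\cite{BelleII}, where lepton number violation (LNV) could show up~\cite{DFH,Felkl,BHM}.

Cat\`a and Mannel~\cite{CM} proposed that the anomalies and neutrino masses both originate from the pair $\eta(3,2,\tfrac16)$ and $\chi(\bar3,1,\tfrac13)$. They argued that couplings fitted to the anomalies give neutrino masses of the observed size, and that LNV could contribute appreciably to $b\to s\nu\nu$.

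Both statements run into the same difficulty: the operator that induces the decay also generates a neutrino mass, which is far too large. Endo {\it et al.}~\cite{Endo} computed this mass at two loops in the effective theory and compensated it with a Weinberg operator. Abada {\it et al.}~\cite{Abada} concluded from a renormalization group analysis that Belle II can probe LNV only in a highly tuned configuration, and turned to a light sterile neutrino. The associated operator mixing has been explored further in~\cite{Graf}. For a similar criticism of leptoquark mass models see~\cite{Cai}.

In this paper we show that the difficulty can be avoided without new light states and without adjusting one contribution against another. The idea is borrowed from neutrino magnetic moments. Voloshin observed that an $SU(2)$ symmetry can allow a moment while forbidding a mass~\cite{Voloshin}. Horizontal versions were developed in~\cite{BM,BJL}, and a version with leptoquarks in~\cite{Brdar}. It is also known that flavor-antisymmetric operators feed into neutrino masses only through charged-lepton Yukawa couplings~\cite{DGS}, and that the antisymmetric part of the $b\to s\nu\nu$ operator is a tensor~\cite{Felkl,Endo,Abada}. We are not aware of an earlier use of these facts to protect LNV in $B$ decays.

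We first show that this is the only protection an internal symmetry can give, and construct its minimal leptoquark realization. We then calculate the residual neutrino mass, including all two-loop diagrams, and obtain a relation between that mass, $R_{D^{(*)}}$ and the LNV amplitude. The numerical discussion is limited to one benchmark point, evaluated with the formulas given or cited below. It is not a global fit.

\section{The protected scenario}

\noindent We use two-component spinors. The doublets $\ell$ and $q$ are left-handed and the singlets $e,u,d$ are right-handed. For weak doublets $A\cdot B=A^1B^2-A^2B^1$, and $\langle\varphi\rangle=(0,w)$ with $w=174$ GeV. The SM Yukawa terms in $-{\cal L}$ are
\begin{align}
y_\alpha\bar e_\alpha(\varphi^\dagger\ell_\alpha)+y_{d_i}\bar d_i(\varphi^\dagger q_i)+y_{u_j}V_{ji}\,\bar u_j(q_i\cdot\varphi)+{\rm h.c.}
\end{align}

Consider first a single pair $\eta,\chi$ with common mass $m_X$, couplings $\lambda_{1,2}$ to lepton doublets and a trilinear coupling $\mu$ to the Higgs field. At one loop~\cite{CM},
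\begin{align}\label{onepair}
m_{\alpha\beta}=\frac{3\mu w}{16\pi^2m_X^2}\sum_i m_{d_i}\big(\lambda_1^{i\alpha}\lambda_2^{i\beta}+\lambda_1^{i\beta}\lambda_2^{i\alpha}\big).
\end{align}
By $SU(2)_L$ invariance, the couplings that act on charged leptons also enter this formula. The values adopted in~\cite{CM}, $\lambda_1^{b\mu}\sim10^{-2}$, $\lambda_2^{b\tau}\sim10^{-1}$, $\mu=246$ GeV and $m_X=1$ TeV, give $m_{\mu\tau}\sim2$ keV. This is too large by more than four orders of magnitude. Coupling $\eta$ only to $s$ and $\chi$ only to $b$ cancels eq.~(\ref{onepair}), but top loops regenerate a mass at the next order~\cite{Endo,Abada}.

Let us therefore ask which symmetries could help. For heavy new physics of any kind, $d_j\to d_i\nu\nu$ arises at tree level from a single $d=7$ operator~\cite{Abada},
\begin{align}\label{O7}
-{\cal L}^{(7)}=\frac{K^{ij}_{\alpha\beta}}{w}\,\big[\bar d_i(\ell_\alpha\cdot\varphi)\big](\ell_\beta\cdot q_j)+{\rm h.c.}
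\end{align}
After a Fierz transformation, the part of $K$ symmetric in $\alpha\beta$ gives a scalar operator and the antisymmetric part a tensor operator.

Let $H$ be a group of unitary internal symmetries, commuting with the gauge group, of the theory with $y_\alpha=0$ and physical quark Yukawa couplings. {\it If $H$ forbids all entries of the Weinberg operator and allows $K\neq0$, then there is a lepton basis in which}
\begin{align}\label{unique}
K^{ij}_{\alpha\beta}=K^{ij}\epsilon^{\alpha\beta},\qquad \alpha,\beta=1,2,
\end{align}
{\it all other entries vanish, and $H$ acts on $(\ell_1,\ell_2)$ as a non-Abelian subgroup of $SU(2)$.}

To prove this, combine each element of $H$ with a hypercharge rotation so that it leaves $\varphi$ invariant. Its action on $q$ commutes with the squares of both quark Yukawa matrices. The quark masses are nondegenerate and no CKM entry vanishes, so this action is an overall phase. The Yukawa matrices are invertible, so $u$ and $d$ get the same phase. Hence $\bar d_iq_j$ is invariant, and the action $U$ on $\ell$ obeys $U^TK^{ij}U=K^{ij}$ for each pair $ij$.

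The symmetric part of $K^{ij}$ obeys the same equation. It would be an allowed Weinberg coefficient, and so it vanishes. A nonzero antisymmetric $3\times3$ matrix has a one-dimensional kernel, which we take as the third basis direction. Then $U$ preserves this direction and the orthogonal plane, and has unit determinant on the plane. If the action on the plane were reducible, all $U$ could be brought to the form ${\rm diag}(z,z^{-1})$ there, and the mass term $\nu_1\nu_2$ would be allowed. The action is therefore irreducible, and thus non-Abelian. Finally, nonzero entries $K^{kl}_{\alpha3}$ would define an invariant line in the plane, so they vanish for all $kl$. This establishes eq.~(\ref{unique}).

The scalar operator thus cannot be protected in this sense. Neither can the model of~\cite{CM}: with $n_\eta$ and $n_\chi$ copies of the leptoquarks, tree-level exchange gives matrices $K^{ij}$ of rank at most $\min(n_\eta,n_\chi)$, whereas eq.~(\ref{unique}) has rank two. Two copies of each are needed.

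They are also sufficient. Let $\ell_\alpha$ and $e_\alpha$, with $\alpha=\mu,\tau$, be doublets of a global $SU(2)_H$, and let $\eta^\alpha$ and $\chi^\alpha$ be antidoublets. Electrons and quarks are singlets. Apart from masses and quartic couplings, the invariant renormalizable terms are
\begin{align}\label{model}
-{\cal L}&=\lambda_1^i\,\bar d_i(\ell_\alpha\cdot\eta^\alpha)+\lambda_2^i\,(\ell_\alpha\cdot q_i)\chi^\alpha+\hat\lambda_2^j\,u_je_\alpha\chi^\alpha\nonumber\\
&\quad+\mu\,\epsilon^{\alpha\beta}(\eta_\alpha^\dagger\varphi)\chi^*_\beta+{\rm h.c.},
\end{align}
with $\epsilon^{\mu\tau}=1$. Baryon number need not be imposed. Any renormalizable term violating it has an odd number of leptoquarks and no leptons, and is odd under the center of $SU(2)_H$ (compare~\cite{DKN}).

The symmetry is broken by $y_\tau\neq y_\mu$, which preserves $L_e$ and $L_\mu-L_\tau$. Our assumption on the ultraviolet theory is that, at some $\overline{\rm MS}$ scale $\Lambda$, no other coupling breaks $SU(2)_H$ in this direction.

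Integrating out the leptoquarks gives eq.~(\ref{unique}) with
\begin{align}\label{K}
K^{ij}=\frac{\lambda_1^i\lambda_2^j\,\mu w}{m_\eta^2m_\chi^2-|\mu|^2w^2}.
\end{align}
The operators relevant for $B$ decays are
\begin{align}
{\cal L}_{\rm eff}&=C_T\,\epsilon^{\alpha\beta}(\overline{\nu^c_\alpha}\sigma_{\rho\sigma}\nu_\beta)(\bar s_R\sigma^{\rho\sigma}b_L)\nonumber\\
&-\frac{V_{cb}}{w^2}\Big[(1+g_V)(\bar c_L\gamma_\rho b_L)(\bar l_L\gamma^\rho\nu_l)+g_S(\bar c_Rb_L)(\bar l_R\nu_l)\nonumber\\
&\qquad\quad+g_T(\bar c_R\sigma_{\rho\sigma}b_L)(\bar l_R\sigma^{\rho\sigma}\nu_l)\Big]+{\rm h.c.},
\end{align}
in four-component notation, with the same coefficients for $l=\mu$ and $l=\tau$. If $\chi$ couples only to $q_3$ and $c_R$, the matching gives $g_T=-g_S/4$ and
\begin{align}\label{match}
|C_T|=\frac{|K^{sb}|}{8},\quad |g_S|=\frac{w^2|\lambda_2^b\hat\lambda_2^c|}{2|V_{cb}|m_\chi^2},\quad g_V=\frac{w^2|\lambda_2^b|^2}{2m_\chi^2}.
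\end{align}

\section{Neutrino mass generation}

\noindent Since $L_e$ and $L_\mu-L_\tau$ are conserved, only $m_{\mu\tau}$ can be generated. It belongs to an $SU(2)_H$ triplet, so it vanishes to all orders when $y_\mu=y_\tau$, for arbitrary quark couplings. This includes the top loops of~\cite{Endo,Abada} and the quark condensate term of~\cite{CM}.

The remaining diagrams can be found by counting. For each coupling, let $n$ be the number of vertices of the form written above minus the number of conjugate vertices. Gauge and quartic vertices conserve the number of every field. Requiring that only $\ell\ell\varphi\varphi$ is left uncontracted gives
\begin{align}\label{count}
&n_\mu=n_{\lambda_1}=-n_{y_d}=1,\nonumber\\
&n_{\hat\lambda_2}=n_{y_u}=n_{y_\ell}=N,\qquad n_{\lambda_2}=1-N
\end{align}
for some integer $N$. A diagram therefore has at least $3+3|N|+|1-N|$ cubic vertices. An $L$-loop four-point diagram has $2L+2$ vertices, where quartic ones count twice. At one loop $N=0$ and no lepton Yukawa coupling appears. At two loops exactly two sets of vertices contain one:
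\begin{align}
{\rm (I)}&\quad\{\mu,\lambda_1,y_d^*,\lambda_2,y_\ell,y_\ell^*\},\nonumber\\
{\rm (II)}&\quad\{\mu,\lambda_1,y_d^*,y_u,\hat\lambda_2,y_\ell\}.
\end{align}
Set (II) is of the type studied by Babu and Julio~\cite{BJ} for a single pair. At any loop order, eq.~(\ref{count}) shows that the mass carries a factor $y_dy_\ell^2$ or $y_dy_uy_\ell$.

We match in the unbroken phase onto $-{\cal L}^{(5)}=c^{\alpha\beta}(\ell_\alpha\cdot\varphi)(\ell_\beta\cdot\varphi)$, where $\alpha$ labels the lepton on the $\lambda_1$ side. Then $m_{\mu\tau}=w^2(c^{\mu\tau}+c^{\tau\mu})$. Momenta are Euclidean, $\int_l=\int d^4l/(2\pi)^4$, and
\begin{align}
&D(l)=\frac{1}{l^2(l^2+m_\eta^2)(l^2+m_\chi^2)},\qquad r=\frac{m_\chi^2}{m_\eta^2},\\
&T=\sum_i\lambda_1^iy_{d_i}\lambda_2^i,\qquad \hat T=\sum_{ij}\lambda_1^iy_{d_i}V_{ji}y_{u_j}\hat\lambda_2^j.
\end{align}
Denote by $\varphi_A$, $\varphi_B$ and $\varphi_C$ the Higgs fields at the $\mu$, $y_d^*$ and $y_u$ vertices. The one-loop box has the weak structure $(\ell_\alpha\cdot\varphi_A)(\ell_\beta\cdot\varphi_B)$ and gives
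\begin{align}\label{oneloop}
c^{\alpha\beta}_{0}=3\mu\,\epsilon^{\alpha\beta}\,T\int_lD(l).
\end{align}
It is antisymmetric and yields no mass. Corrections on the external legs only multiply this vanishing result.

In set (I), one lepton and one Higgs leg of the box are closed through the two lepton Yukawa vertices. This exchanges their weak indices. The pairs $(\ell_\alpha,\varphi_B)$ and $(\ell_\beta,\varphi_A)$ give a factor $\varphi\cdot\varphi=0$. The pairs $(\ell_\alpha,\varphi_A)$ and $(\ell_\beta,\varphi_B)$ give a factor $-1$, and route the new momentum $k$ through $\eta$ and $q$ respectively. The two new fermion propagators give $-1/k^2$ and the Higgs propagator gives $1/k^2$. Thus
\begin{align}\label{cI}
c^{\alpha\beta}_{\rm I}=3\mu\,\epsilon^{\alpha\beta}\,T\int_lD(l)\int_k\frac{1}{k^4}\bigg[&y_\alpha^2\frac{l^2+m_\eta^2}{(l+k)^2+m_\eta^2}\nonumber\\
&+y_\beta^2\frac{l\cdot(l+k)}{(l+k)^2}\bigg].
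\end{align}
As a check, the infrared logarithm corresponds to a term $-2(y_\alpha^2+y_\beta^2)$ in $16\pi^2\,d\ln c^{\alpha\beta}/d\ln Q$, with $Q$ the renormalization scale. Adding $+\tfrac12(y_\alpha^2+y_\beta^2)$ from the lepton wave functions reproduces the known coefficient $-\tfrac32$ in the running of the Weinberg operator~\cite{RGE}.

Only the difference of the two kernels in eq.~(\ref{cI}) enters $m_{\mu\tau}$, and it is finite. Put $x=l^2$ and $t=k^2$, and regulate each kernel with $t>t_0$, where $t_0\to0$. The angular average of $l\cdot(l+k)/(l+k)^2$ is $1-t/2x$ for $t<x$ and $x/2t$ for $t>x$, so
\begin{align}\label{k1}
\int_k\frac{1}{k^4}\frac{l\cdot(l+k)}{(l+k)^2}=\frac{1}{16\pi^2}\ln\frac{x}{t_0}.
\end{align}
The angular average $h$ of $1/[(l+k)^2+m_\eta^2]$ is the smaller root of $xth^2-(x+t+m_\eta^2)h+1=0$. Using
\begin{align}
t=\frac{1-(x+m_\eta^2)h}{h(1-xh)}
\end{align}
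to change variables from $t$ to $h$ makes the integrand rational. With $z=x/m_\eta^2$ one finds
\begin{align}\label{k2}
(x+m_\eta^2)\int_k\frac{h}{k^4}=\frac{1}{16\pi^2}\bigg[\ln\frac{x+m_\eta^2}{t_0}+1-\frac{\ln(1+z)}{z}\bigg].
\end{align}
The regulator cancels between eqs.~(\ref{k1}) and (\ref{k2}). The $l$ integral of their difference equals $G(r)/[(16\pi^2)^2m_\eta^2]$, where
\begin{align}\label{G}
G(r)&=\int_0^\infty dz\,\frac{1+\ln(1+1/z)-z^{-1}\ln(1+z)}{(1+z)(r+z)}\nonumber\\
&=\frac{\ln r+{\rm Li}_2(1-1/r)}{r-1}-\frac1r\bigg[\frac{\pi^2}{6}+\frac{{\rm Li}_2(1-r)}{r-1}\bigg].
\end{align}
The two logarithmic terms are integrated with the substitutions $s=z/(1+z)$ and $s=1/(1+z)$ respectively. The integrand is positive, and $G(1)=3-\pi^2/6$.

In set (II), the fermion line runs through $d,q,u,e$. The weak structure is $(\ell_\alpha\cdot\varphi_A)(\varphi_B\cdot\varphi_C)(\varphi^\dagger\ell_\beta)$. Contracting $\varphi^\dagger$ with $\varphi_A$ gives zero. Contracting it with $\varphi_C$ or $\varphi_B$ gives opposite signs, with fermion momenta $(l,l,l+k,k)$ and $(l,l+k,l+k,k)$ respectively. The sum is
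\begin{align}\label{cII}
c^{\alpha\beta}_{\rm II}=3\mu\,\epsilon^{\alpha\beta}y_\beta\,\hat T\int_lD(l)\int_k\frac{(l+k)\cdot k-l\cdot k}{k^4(l+k)^2}.
\end{align}
The inner integral is the massless bubble. Its pole renormalizes $\lambda_2$, and after $\overline{\rm MS}$ subtraction at the scale $\Lambda$ it equals $[2+\ln(\Lambda^2/l^2)]/16\pi^2$. The outer integral converges. The double integral is $\hat G/[(16\pi^2)^2m_\eta^2]$, with
\begin{align}\label{Ghat}
\hat G=\frac{\ln r}{r-1}\bigg[2+\ln\frac{\Lambda^2}{m_\eta m_\chi}\bigg].
\end{align}

Adding both sets gives the complete two-loop result,
\begin{align}\label{main}
m_{\mu\tau}=\frac{3\mu w^2(y_\tau-y_\mu)}{(16\pi^2)^2m_\eta^2}\Big[\hat T\,\hat G-(y_\tau+y_\mu)\,T\,G(r)\Big].
\end{align}
It holds for any quark flavor structure, up to higher loops and higher powers of $w^2/m_X^2$ and $|\mu|^2w^2/m_X^4$. The term with $G$ is finite. The term with $\hat G$ depends logarithmically on the scale at which the symmetry is imposed.

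The other entries of the mass matrix require a small breaking of $L_e$ and $L_\mu-L_\tau$, which we take to conserve baryon number. Four couplings $\delta_{\rho\alpha}\,\bar b(\ell_\rho\cdot\eta^\alpha)$, with $\rho=e,\mu,\tau$ and $\rho\neq\alpha$, suffice. Inserted in the one-loop box, they give independent values to $m_{e\mu}$, $m_{e\tau}$, $m_{\mu\mu}$ and $m_{\tau\tau}$. They leave $m_{ee}=0$ and $m_{\mu\tau}$ unchanged at first order. For the parameters used below, $\delta\sim10^{-9}$. These couplings are charged under otherwise exact symmetries, so their smallness is technically natural, but their values are inputs. With $m_{ee}\simeq0$, oscillation data~\cite{NuFIT} require normal ordering and
\begin{align}\label{obs}
|m_{\mu\tau}|\simeq0.02\text{--}0.03\ {\rm eV}.
\end{align}
This is the value with which eq.~(\ref{main}) should be compared.

\section{$B$ anomalies and lepton number violating decays}

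\noindent We now keep only $\lambda_1^s$, $\lambda_2^b$ and $\hat\lambda_2^c$. Each leptoquark then couples to a single down-type quark, which avoids lepton number conserving $b\to s$ transitions at tree level (see also~\cite{DFH,Graf}). In this case $T=0$, and eqs.~(\ref{K}) and (\ref{match}) can be used to eliminate $\mu\lambda_1^s$ and $\hat\lambda_2^c$ from eq.~(\ref{main}):
\begin{align}\label{link}
|m_{\mu\tau}|=\frac{48|V_{cb}V_{cs}|(m_\tau-m_\mu)m_cm_s}{(16\pi^2)^2\,w^4}\,\frac{m_\chi^4\,\hat G}{|\lambda_2^b|^2}\,|g_SC_T|.
\end{align}
All quantities are taken at the leptoquark scale. This relation ties the neutrino mass to the $b\to c$ anomaly through $g_S$, and to the LNV decay through $C_T$.

As a benchmark we take
\begin{align}\label{bench}
&m_\eta=m_\chi\equiv m_X=2\ {\rm TeV},\qquad |\mu|=3\ {\rm TeV},\nonumber\\
&|\lambda_1^s|=0.4,\qquad|\lambda_2^b|=1,\qquad|\hat\lambda_2^c|=0.5,
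\end{align}
with phases such that $g_S>0$. With $|V_{cb}|=0.041$ this gives $g_S=0.046$, $g_V=0.004$ and $|C_T|=1.66\times10^{-3}\,{\rm TeV}^{-2}$. Using the running masses $m_s=45$ MeV, $m_c=0.52$ GeV and $m_b=2.3$ GeV,
\begin{align}\label{num}
|m_{\mu\tau}|\simeq4\ {\rm meV}\times\bigg[2+\ln\frac{\Lambda^2}{m_X^2}\bigg].
\end{align}
This is $8$, $26$ and $39$ meV for $\Lambda=2$, $20$ and $100$ TeV, to be compared with eq.~(\ref{obs}). We expect higher-order corrections of a few tens of percent.

For a single pair with the same couplings, the mass would contain $y_t^2V_{ts}\lambda_2^b$ in place of $y_\tau y_c\hat\lambda_2^c$. Counting couplings, the symmetry therefore gains a factor of about $2\times10^3$. At fixed neutrino mass this amounts to roughly six orders of magnitude in the LNV rate.

Although $g_S$ and $g_T$ are the same for muons and taus, they change $R_{D^{(*)}}$, because their interference with the SM is proportional to the lepton mass~\cite{BKT}. Running down to $m_b$~\cite{GMM} gives $g_S\simeq0.084$ and $g_T\simeq-0.010$. Dropping terms that are negligible here, the rates normalized to the SM are~\cite{IKW,BJPS}
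\begin{align}
D\tau\bar\nu:&\quad1+2g_V+1.49g_S+1.08g_T+1.01g_S^2,\nonumber\\
D^*\tau\bar\nu:&\quad1+2g_V-0.11g_S-5.17g_T+16g_T^2,\\
D\mu\bar\nu:&\quad1+2g_V+0.15g_S+0.19g_T+1.1g_S^2.\nonumber
\end{align}
They equal $1.13$, $1.05$ and $1.026$. The $D^*\mu\bar\nu$ rate changes by about $1\%$, and the electron modes are unaffected. Hence
\begin{align}
R_D\simeq0.330,\qquad R_{D^*}\simeq0.266.
\end{align}
Each is within $1.3\sigma$ of its average, compared with $2.5\sigma$ and $2.2\sigma$ in the SM. The predicted $2.6\%$ excess of $D\mu\bar\nu$ over $De\bar\nu$ is comparable to present errors~\cite{Belle}. It grows near zero recoil, where scalar couplings are best constrained~\cite{JS}, and this spectrum is a sensitive test of the benchmark.

The LNV decay $\bar B\to\bar K^*\bar\nu_\mu\bar\nu_\tau$ does not interfere with the SM mode. Its rate is~\cite{Felkl}
\begin{align}
\frac{d\Gamma}{dq^2}=\frac{|C_T|^2\sqrt{\lambda}}{24\pi^3m_B^3}\bigg[&\lambda T_1^2+(m_B^2-m_{K^*}^2)^2T_2^2\nonumber\\
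&+\frac{8m_B^2m_{K^*}^2q^2}{(m_B+m_{K^*})^2}T_{23}^2\bigg],
\end{align}
where $\lambda$ is the K\"all\'en function and $T_{1,2,23}$ are the tensor form factors. Ref.~\cite{Felkl} obtains from it the bound $|C_T(m_Z)|<2\times10^{-3}\,{\rm TeV}^{-2}$. It also finds that the $9.3\%$ precision projected for Belle II with $50\,{\rm ab}^{-1}$ corresponds to $0.9\times10^{-3}\,{\rm TeV}^{-2}$. QCD running reduces our value to $|C_T(m_Z)|\simeq1.55\times10^{-3}\,{\rm TeV}^{-2}$, which satisfies the bound. Rescaling quadratically,
\begin{align}
\frac{{\cal B}(B\to K^*\nu\nu)_{\Delta L=2}}{{\cal B}(B\to K^*\nu\bar\nu)_{\rm SM}}\simeq0.3,
\end{align}
about three times the projected experimental error. Exploiting this precision will also require a better SM prediction, whose error is now about $10\%$. The signal is not guaranteed away from the benchmark: at fixed $g_S$ and $m_{\mu\tau}$, eq.~(\ref{link}) makes it scale as $|\lambda_2^b|^4/(m_\chi^8\hat G^2)$.

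The tensor contribution to $B^+\to K^+\nu\nu$ is $17.7\,|C_T(m_b)|^2/G_F^2\simeq2.5\times10^{-7}$~\cite{BHM,Endo}, only $5\%$ of the SM rate. The model therefore does not explain the excess reported in that channel~\cite{BelleII}, and the conclusion of~\cite{Abada} about that excess stands. The signature is an excess in the $K^*$ mode with little change in the $K$ mode. The $q^2$ spectra can identify a tensor current, although they do not by themselves exclude light sterile states~\cite{BHM}.

Other LNV processes obey simple selection rules. Up to the couplings $\delta$, only $\Delta L_\mu=\Delta L_\tau$ with $\Delta L_e=0$ is allowed. Neutrinoless double beta decay, $B^-\to\pi^+\mu^-\mu^-$, $\tau\to\mu\gamma$ and $\mu\to e\gamma$ are thus absent. The conserved charge $B/3-L_e$ can also protect a primordial baryon asymmetry from washout, as pointed out in~\cite{Endo}.

We turn to the remaining constraints. The leading one-loop effects of $\chi$ on the $Z$ couplings and the muon magnetic moment are~\cite{BN}
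\begin{align}
\delta g_L^{\mu,\tau}&=\frac{3|\lambda_2^b|^2m_t^2}{32\pi^2m_\chi^2}\Big(\ln\frac{m_\chi^2}{m_t^2}-1\Big)\simeq2.5\times10^{-4},\\
|\Delta a_\mu|&=\frac{m_\mu m_c|V_{cb}\lambda_2^b\hat\lambda_2^c|}{4\pi^2m_\chi^2}\Big(\ln\frac{m_\chi^2}{m_c^2}-\frac74\Big)\lesssim2.5\times10^{-10}.\nonumber
\end{align}
Both are below the present uncertainties of about $6\times10^{-4}$~\cite{LEP} and $6\times10^{-10}$~\cite{WP}. The box contribution to $R_K$~\cite{BN} is at the percent level. At tree level, with $m_c$ taken at the scale $m_\chi$,
\begin{align}
{\cal B}(D^0\to\mu\mu)=\frac{\tau_Dm_D}{16\pi}\bigg|\frac{V_{ub}\lambda_2^b\hat\lambda_2^cf_Dm_D^2}{4m_cm_\chi^2}\bigg|^2\simeq6\times10^{-10},
\end{align}
a factor of four below the limit~\cite{CMSD}.

The leptoquark masses are $1.86$, $2.0$ and $2.13$ TeV, above the pair-production limits of $1.7$--$1.8$ TeV for muonic decays~\cite{pair}. The contact interactions in $s\bar s,c\bar c\to\mu\mu$ have coefficients $0.02$ and $0.03\,{\rm TeV}^{-2}$, against bounds of order $0.1\,{\rm TeV}^{-2}$~\cite{GM}. Searches for resonant muon--quark production~\cite{res} are also relevant. We have not recast them for this spectrum.

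The large trilinear coupling need not destabilize the vacuum. Let $S=|\eta|^2+|\chi|^2$, and include a quartic term $\kappa(|\varphi|^2-w^2)S$ together with a positive $S^2$ term. The trilinear term is at least $-|\mu||\varphi|S$, so the tree-level potential obeys
\begin{align}
V-V_{\rm SM}\geq S\Big[m_X^2-\kappa w^2-\frac{|\mu|^2}{4\kappa}\Big].
\end{align}
The bracket is positive for $\kappa=0.6$, and the electroweak vacuum is then the global minimum. The Higgs mass parameter does receive corrections of order $6|\mu|^2/16\pi^2\simeq(0.6\ {\rm TeV})^2$. The horizontal symmetry does not address this little hierarchy.

Finally, the quark couplings we set to zero must be small because of flavor-changing neutral currents and $\Delta a_\mu$, as is usual for TeV leptoquarks. The neutrino mass demands no comparable extra care. If all of them are of size $10^{-3}$, eq.~(\ref{main}) shifts by less than $10$ meV for $\Lambda=20$ TeV, mostly through $\lambda_1^b$. The largest radiatively induced entry is $\lambda_2^s\sim\lambda_2^by_t^2V_{ts}/32\pi^2\sim10^{-4}$, up to a logarithm, and its effect is negligible.

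\section{Scenarios without right-handed couplings}

\noindent The protection does not rely on the $b\to c$ anomaly. If that anomaly disappears, one may set $\hat\lambda_2=0$ and let $SU(2)_H$ act on any two lepton flavors $\alpha,\beta$. The LNV rate is unchanged, and eq.~(\ref{main}) becomes
\begin{align}
|m_{\alpha\beta}|=\frac{3|y_\alpha^2-y_\beta^2|}{(16\pi^2)^2}\,G(r)\,m_\chi^2\,\Big|\sum_im_{d_i}K^{ii}\Big|.
\end{align}
At this order the mass is independent of $\Lambda$ and involves only the quark-diagonal coefficients.

The protection is strongest for an $(e,\mu)$ doublet. Even if $|K^{bb}|$ is as large as the benchmark value $|K^{sb}|=0.013\,{\rm TeV}^{-2}$, one gets only $|m_{e\mu}|\simeq7$ meV for $m_X=2$ TeV. In this variant neutrino masses require no hierarchy among the quark couplings. Those couplings are limited instead by flavor-changing neutral currents and by the neutrino transition moment, which the symmetry allows~\cite{BM,BJL}.

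\section{Conclusions}

\noindent With a single leptoquark pair, visible LNV in $B$ decays is incompatible with light neutrinos unless parameters are tuned. We have shown that an internal symmetry can remove this tuning in one way only: the $\Delta L=2$ operator must be a pure tensor, invariant under a non-Abelian group acting on two lepton flavors. Two copies of the leptoquarks of~\cite{CM} are necessary and sufficient to realize it.

In this scenario the neutrino mass starts at two loops and is given by eq.~(\ref{main}). Through eq.~(\ref{link}) it is proportional to the product of the new $b\to c\tau\bar\nu$ and $b\to s\nu\nu$ amplitudes. Couplings of order one at 2 TeV bring $R_D$ and $R_{D^*}$ close to their measured values, give $m_{\mu\tau}$ its observed order of magnitude, and raise $B\to K^*\nu\nu$ by about $30\%$ through LNV alone. Belle II can therefore probe LNV from heavy new physics without a tuning of neutrino masses.

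The construction assumes minimal breaking of the horizontal symmetry and predicts only one entry of the neutrino mass matrix. A global fit, including the $B\to D\mu\bar\nu$ spectrum and resonant leptoquark searches, remains to be done.

\begin{thebibliography}{99}

\bibitem{RK} LHCb Collaboration, arXiv:2212.09152.

\bibitem{HFLAV} HFLAV averages, as quoted in W.-S.~Fang {\it et al.}, arXiv:2606.17138.

\bibitem{Serao} R.~Serao, A.~Capolupo and G.~Pisacane, arXiv:2612.02076.

\bibitem{BelleII} Belle II Collaboration, arXiv:2311.14647; arXiv:2507.12393.

\bibitem{DFH} F.~F.~Deppisch, K.~Fridell and J.~Harz, arXiv:2009.04494.

\bibitem{Felkl} T.~Felkl, S.~L.~Li and M.~A.~Schmidt, arXiv:2111.04327, eq.~(13) and tables 1 and 2.

\bibitem{BHM} A.~J.~Buras, J.~Harz and M.~A.~Mojahed, arXiv:2405.06742.

\bibitem{CM} O.~Cat\`a and T.~Mannel, arXiv:1903.01799.

\bibitem{Endo} M.~Endo, K.~Fridell, S.~Iwamoto, Y.~Mura and K.~Yamamoto, arXiv:2601.16422.

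\bibitem{Abada} A.~Abada, C.~Chevallier, L.~P.~S.~Leal, A.~Llaurad\'o, O.~Sumensari and R.~Zukanovich Funchal, arXiv:2607.13142.

\bibitem{Graf} L.~Gr\'af, C.~Hati, A.~Mart\'in-Gal\'an and O.~Scholer, arXiv:2609.28382.

\bibitem{Cai} Y.~Cai, J.~Gargalionis, M.~A.~Schmidt and R.~R.~Volkas, arXiv:1704.05849.

\bibitem{Voloshin} M.~B.~Voloshin, Sov.\ J.\ Nucl.\ Phys.\ {\bf 48}, 512 (1988).

\bibitem{BM} K.~S.~Babu and R.~N.~Mohapatra, Phys.\ Rev.\ Lett.\ {\bf 63}, 228 (1989); {\bf 64}, 1705 (1990); M.~Leurer and N.~Marcus, Phys.\ Lett.\ B {\bf 237}, 81 (1990).

\bibitem{BJL} K.~S.~Babu, S.~Jana and M.~Lindner, arXiv:2007.04291.

\bibitem{Brdar} V.~Brdar, A.~Greljo, J.~Kopp and T.~Opferkuch, arXiv:2007.15563.

\bibitem{DGS} S.~Davidson, M.~Gorbahn and A.~Santamaria, hep-ph/0506085; N.~F.~Bell {\it et al.}, hep-ph/0606248.

\bibitem{DKN} J.~Davighi, M.~Kirk and M.~Nardecchia, arXiv:2007.15016.

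\bibitem{BJ} K.~S.~Babu and J.~Julio, arXiv:1006.1092.

\bibitem{RGE} S.~Antusch, M.~Drees, J.~Kersten, M.~Lindner and M.~Ratz, hep-ph/0108005.

\bibitem{NuFIT} I.~Esteban {\it et al.}, arXiv:2410.05380.

\bibitem{BKT} D.~Be\v cirevi\'c, N.~Ko\v snik and A.~Tayduganov, arXiv:1206.4977.

\bibitem{GMM} M.~Gonz\'alez-Alonso, J.~Martin Camalich and K.~Mimouni, arXiv:1706.00410.

\bibitem{IKW} S.~Iguro, T.~Kitahara and R.~Watanabe, arXiv:2405.06062.

\bibitem{BJPS} D.~Be\v cirevi\'c, F.~Jaffredo, A.~Pe\~nuelas and O.~Sumensari, arXiv:2012.09872.

\bibitem{Belle} Belle Collaboration, arXiv:1510.03657.

\bibitem{JS} M.~Jung and D.~M.~Straub, arXiv:1801.01112.

\bibitem{BN} M.~Bauer and M.~Neubert, arXiv:1511.01900.

\bibitem{LEP} ALEPH, DELPHI, L3, OPAL and SLD Collaborations, hep-ex/0509008.

\bibitem{WP} R.~Aliberti {\it et al.}, arXiv:2505.21476.

\bibitem{CMSD} CMS Collaboration, arXiv:2506.06152.

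\bibitem{pair} ATLAS Collaboration, arXiv:2006.05872; CMS Collaboration, arXiv:2402.08668.

\bibitem{GM} A.~Greljo and D.~Marzocca, arXiv:1704.09015.

\bibitem{res} ATLAS Collaboration, arXiv:2507.03650; CMS Collaboration, arXiv:2608.28377.

\end{thebibliography}
\end{document}
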